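\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\def\cH{\mathcal H}
\def\bC{\mathbb C}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}

\title{Boundary interpolation and the sum rule of the $O(1)$ loop model
with two open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give an elementary proof that the components of the ground state of the
inhomogeneous $O(1)$ loop model with two open boundaries, normalized to be
coprime Laurent polynomials, add up to a product of four symplectic
characters. The proof is an induction on the size, by Lagrange interpolation
in the two boundary parameters. It assumes no degree bound and uses no model
with other boundary conditions. The degree width $4N-2$ is part of the
conclusion.
\end{abstract}

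\section{Introduction}

Since the work of Razumov and Stroganov \cite{RS}, the ground state of the
dense $O(1)$ loop model has been a source of exact enumerations. Di Francesco
and Zinn-Justin \cite{DFZJ} showed how to compute the sum of its components.
One attaches a spectral parameter to each site, derives exchange relations of
qKZ type, and identifies the sum from its degree and its recursions. On a strip
the answer is one symplectic character for two closed boundaries \cite{DF}, and
a product of two characters when one boundary is open \cite{ZJ}.

For two open boundaries Cantini \cite{Can} obtained a product of four
characters; see also de Gier, Ponsaing and Shigechi \cite{dGPS}. Here no
component factorizes completely, and the difficulty is to bound the degree. The
derivation in \cite{Can} builds two intertwiners to models with one open
boundary, extracts four factors from the sum rule of \cite{ZJ}, and concludes
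because these factors exhaust the degree width $4N-2$. That value comes from
constructions which are checked there for $N\le 6$, and we know of no earlier
proof of it for all $N$. The polynomial solutions later built from Koornwinder
polynomials \cite{SV,Shi} concern other values of the parameters.

We prove the degree bound and the sum rule at once. We normalize the ground
state so that its sum is the product of the four characters, and show that its
components are then coprime polynomials. The main observation is that, in the
plane of the two boundary parameters, the boundary recursion gives the ground
state on $2N$ vertical and $2N$ horizontal lines. The data on each family of
lines bound the degree of the polynomial interpolating the other family.

The ingredients of this argument are known. The boundary recursion and the
solution of size two appear in \cite{Can,dGPS}, and the appendix of \cite{Can}
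proposes an interpolation in one boundary parameter for one component. Our use
of a grid is the usual argument for the product of two Reed--Solomon codes. We
prove everything we need, apart from the standard integrability relations
\eqref{cox} and \eqref{transfer}.

Sections \ref{algebra} and \ref{matrices} set up the link patterns and the
scattering matrices. In Section \ref{qkzsec} we construct the ground state as a
rational function and derive its recursion. Section \ref{norm} states and
proves the sum rule. The recursion of the characters is proved in the appendix.

\section{The Temperley--Lieb action on extended link patterns}\label{algebra}

An extended link pattern of size $N\geq1$ is a word $\pi=\pi_1\dots\pi_N$ in
the letters $o$ (opening) and $c$ (closing). Letters that match as parentheses
are joined by an arc. An unmatched $c$ is joined to the left boundary, and an
unmatched $o$ to the right boundary. These words form a basis of a space
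$\cH_N$.

For $1\le i\le N-1$, the operator $e_i$ joins the two lines arriving at $i$ and
$i+1$ and puts a new arc between these points. The boundary operator $e_0=f_L$
sets the first letter to $c$, and $e_N=f_R$ sets the last letter to $o$. Loops,
and lines with both ends on the boundaries, are erased with weight $1$. This is
a representation of the two-boundary Temperley--Lieb algebra:
\[
e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=e_i\quad(0<i<N),\qquad
e_ie_j=e_je_i\quad(|i-j|>1).
\]
The covector $\bra v=\sum_\pi\bra\pi$ satisfies $\bra v e_i=\bra v$.

We need two more facts. First, for $N\ge2$ the operator $e_{N-1}e_N$ replaces
the last two letters by $oc$. The operators $e_{N-2},\dots,e_1$ then slide this
arc to the left end, and $e_0$ turns it into $cc$. Thus
$e_0e_1\cdots e_N\ket\pi=\ket{cc\,\pi_1\dots\pi_{N-2}}$, and
\begin{equation}\label{rankone}
(e_0e_1\cdots e_N)^N=\ket{c\dots c}\bra v ,
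\end{equation}
which also holds for $N=1$. Second, for $N\ge 2$ the injection
$p:\cH_{N-1}\to\cH_N$, $\ket\pi\mapsto\ket{c\,\pi}$, has the same image as
$e_0$, and
\begin{equation}\label{p}
e_0e_1\,p=p\,e_0,\qquad e_i\,p=p\,e_{i-1}\quad(2\le i\le N).
\end{equation}

\section{The scattering matrices}\label{matrices}

Throughout, $q=e^{2\pi i/3}$ and $[z]=z+z^{-1}$, so that
\begin{equation}\label{diff}
[z]-[w]=(z-w)\Bigl(1-\frac1{zw}\Bigr).
\end{equation}
The model depends on spectral parameters $\vec z=(z_1,\dots,z_N)$ and on
boundary parameters $\zeta_L,\zeta_R$. We write
\[
x=[\zeta_L],\qquad y=[\zeta_R],\qquad t_i=[z_i],\qquad u_i^\pm=[qz_i^{\pm1}].
\]
Let $s_0$ invert $z_1$, let $s_N$ invert $z_N$, and let $s_i$ exchange $z_i$
and $z_{i+1}$ for $0<i<N$. Put
\[
a_0=x-u_1^+,\qquad a_i=z_i-qz_{i+1}\quad(0<i<N),\qquad a_N=y-u_N^- ,
\]
\begin{equation}\label{R}
R_i=e_i+\frac{s_ia_i}{a_i}\,(1-e_i)\qquad(0\le i\le N).
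\end{equation}
These are the matrices $K_L(\zeta_L|z_1)$, $\check R_i(z_{i+1},z_i)$ and
$K_R(\zeta_R|z_N)$ of \cite{Can} at the combinatorial point
$q^{1/2}=e^{-2\pi i/3}$, $s=1$. They satisfy $\bra vR_i=\bra v$.

For a rational function $F$ with values in $\cH_N$, set $\sigma_iF=s_i(R_iF)$.
The unitarity, Yang--Baxter and reflection equations \cite{Skl,ZJ,dGPS} read
\begin{equation}\label{cox}
\begin{gathered}
\sigma_i^2=1,\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),\qquad
(\sigma_i\sigma_{i+1})^3=1\quad(0<i<N-1),\\
(\sigma_0\sigma_1)^4=(\sigma_{N-1}\sigma_N)^4=1\quad(N\ge2).
\end{gathered}
\end{equation}
Thus, as in \cite{Che}, the $\sigma_i$ define an action of the affine Weyl
group $W$ of type $C_N$. The words in the generators that act trivially on
$\vec z$ form its translation subgroup $\Lambda\simeq\mathbb Z^N$, which is
abelian and normal. Each translation acts on $F$ as multiplication by a matrix.

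\section{The qKZ equations and their rational solution}\label{qkzsec}

The qKZ equations are
\begin{equation}\label{qkz}
s_i\Psi=R_i\Psi\qquad(0\le i\le N),
\end{equation}
that is, $\sigma_i\Psi=\Psi$. For $\Psi=\sum_\pi\psi_\pi\ket\pi$, the $i$-th
equation says that
\begin{equation}\label{comp}
e_i\Psi\ \text{ is $s_i$-invariant, and so is }\ \psi_\pi/a_i\
\text{ whenever } e_i\ket\pi\ne\ket\pi .
\end{equation}

\subsection{Existence and uniqueness}

\begin{lemma}\label{unique}
There is a rational solution $P_N$ of \eqref{qkz} with $\bra vP_N\rangle=1$,
and every rational solution $F$ equals $\bra vF\rangle P_N$. The vector $P_N$
is a rational function of $x,\vec z,y$, regular at the point
\[
z_1=\dots=z_N=q,\qquad x=y=-1, \tag{$*$}
\]
where its value is $\ket{c\dots c}$.
\end{lemma}

\begin{proof}
Applying $s_N,s_{N-1},\dots,s_0$ in turn to the point $\vec z$ inverts the last
coordinate, carries it to the first place, and inverts it again. This is a
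cyclic shift. Hence $(\sigma_0\sigma_1\cdots\sigma_N)^N$ is a translation, and
its matrix $M$ is the product of the $R_i$ met along $N$ such shifts.

Start from the point $(*)$. Then $R_N$ is always evaluated at $z_N=q$, a bulk
$R_i$ at $(z_i,z_{i+1})=(q,q^{-1})$, and $R_0$ at $z_1=q^{-1}$. In each case
$s_ia_i=0$ and $a_i\ne0$, so $R_i=e_i$. By \eqref{rankone}, the matrix
$Q=1-M+\ket{c\dots c}\bra v$ is regular and equal to the identity at $(*)$.
Define
\[
P_N=Q^{-1}\ket{c\dots c}.
\]
Since $\bra vQ=\bra v$, we get $\bra vP_N\rangle=1$, and then $MP_N=P_N$.
Conversely, $MF=F$ gives $QF=\bra vF\rangle\ket{c\dots c}$, so
$F=\bra vF\rangle P_N$. This applies in particular to every solution of
\eqref{qkz}.

It remains to see that $W$ fixes $P_N$. The action preserves the condition
$\bra vF\rangle=1$, so $gP_N=P_N$ as soon as $M$ fixes $gP_N$. This holds for
$g\in\Lambda$ because $\Lambda$ is abelian. It then holds for all $g\in W$
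because $g^{-1}Mg\in\Lambda$.
\end{proof}

The double row transfer matrix $T$ of the loop model satisfies
\cite[Section 3.2]{dGPS}
\begin{equation}\label{transfer}
\bra vT=\bra v,\qquad R_iT=(s_iT)R_i .
\end{equation}
So $TP_N$ is a solution of \eqref{qkz} with sum $1$, and $TP_N=P_N$. In other
words, $P_N$ is the ground state, normalized as a vector of probabilities.

Uniqueness also gives a \emph{mirror symmetry}. Reverse the words and exchange
$o\leftrightarrow c$, $x\leftrightarrow y$, $z_i\leftrightarrow 1/z_{N+1-i}$.
This exchanges the equations $i$ and $N-i$, so it fixes $P_N$. It sends
$u_i^\pm$ to $u_{N+1-i}^\mp$.

\subsection{Regular points}

We now view $P_N$ as a rational function of $(x,y)$ over the field
$\bC(\vec z)$. The set
\[
U=\{u_1^+,u_1^-,\dots,u_N^+,u_N^-\}
\]
consists of $2N$ distinct elements of this field, and the $s_i$ permute it.

\begin{lemma}\label{regular}
$P_N$ is regular at every point of $U\times U$, except possibly at the points
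$(u_i^\pm,u_i^\mp)$. In particular it has no pole along any line $x=u$ or $y=u$
with $u\in U$.
\end{lemma}

\begin{proof}
The components of $P_N$ have a common denominator that is nonzero at $(*)$. At
$\vec z=(q,\dots,q)$ every $u_i^+$ equals $-1$. So this denominator remains
nonzero after the substitution $(x,y)=(u_i^+,u_j^+)$, for any $i$ and $j$.

By \eqref{qkz}, if $P_N$ and $R_k$ are regular at $(u,u')$, then $P_N$ is
regular at $(s_ku,s_ku')$. The bulk matrices do not depend on $x,y$, and the
only pole of $R_N$ is $y=u_N^-$. Therefore regularity at $(u,u')$ is preserved
by permutations of the $z$'s, and by the inversion of $z_k$ provided that
$u'\ne u_k^-$. Inverting $z_i$, $z_j$ or both (each at most once), we reach
from the points $(u_i^+,u_j^+)$ all the points claimed. Finally, the lines
$x=u$ and $y=u$ contain the regular point $(u,u)$.
\end{proof}

\subsection{Recursion relation at the boundary}

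\begin{lemma}\label{recP}
For $N\ge2$,
\[
P_N\big|_{x=u_1^+}=p\,P_{N-1}(z_1;z_2,\dots,z_N;\zeta_R),
\]
where on the right $z_1$ is the left boundary parameter.
\end{lemma}

\begin{proof}
Equation $0$ gives $a_0(1-e_0)s_0P_N=(s_0a_0)(1-e_0)P_N$. On the line $x=u_1^+$
we have $a_0=0\ne s_0a_0$, and by Lemma \ref{regular} neither $P_N$ nor
$s_0P_N$ has a pole along it. So the restriction of $P_N$ lies in the image of
$e_0$, and can be written $pP'$ with $\bra vP'\rangle=1$. By \eqref{p}, $P'$
satisfies the equations $1,\dots,N-1$ of size $N-1$.

For the remaining equation, note that $s_1s_0s_1$ inverts $z_2$. By \eqref{qkz}
it multiplies $P_N$ by a matrix of the form
\[
G=\bigl(\alpha+(1-\alpha)e_1\bigr)\bigl(\beta+(1-\beta)e_0\bigr)
\bigl(\gamma+(1-\gamma)e_1\bigr),
\]
\[
\alpha=\frac{z_1z_2-q}{1-qz_1z_2},\qquad
\beta=\frac{x-u_2^-}{x-u_2^+},\qquad
\gamma=\frac{z_2-qz_1}{z_1-qz_2}.
\]
On our line both $P_N$ and $GP_N$ are fixed by $e_0$, so we may replace $G$ by
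$e_0Ge_0$. Because $e_1e_0e_1=e_1$, every term of $e_0Ge_0$ containing an $e_1$
is a multiple of $e_0e_1e_0$. The coefficients of all terms add up to $1$, so
\[
e_0Ge_0=\alpha\gamma\,e_0+(1-\alpha\gamma)\,e_0e_1e_0,\qquad
\alpha\gamma=\frac{t_1-u_2^-}{t_1-u_2^+},
\]
where we used \eqref{diff}. By \eqref{p}, this acts on $P'$ as the matrix $R_0$
of size $N-1$ with $t_1$ in place of $x$. Lemma \ref{unique} now identifies
$P'$.
\end{proof}

\section{The polynomial solution and its norm}\label{norm}

Let $h_j=j+\lceil j/2\rceil-1=1,2,4,5,\dots$ be the positive integers prime to
$3$. The symplectic character
\[
\chi_n(z_1,\dots,z_n)=
\frac{\det\bigl(z_i^{h_j}-z_i^{-h_j}\bigr)_{1\le i,j\le n}}
{\det\bigl(z_i^{j}-z_i^{-j}\bigr)_{1\le i,j\le n}}
\]
is a nonzero symmetric polynomial in the $[z_i]$, of degree
$h_n-n=\lfloor (n-1)/2\rfloor$ in each of them. We show in Appendix \ref{app}
that, for $n\ge3$,
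\begin{equation}\label{recchi}
\chi_n(z_1,\dots,z_{n-2},qw,w/q)=
\chi_{n-2}(z_1,\dots,z_{n-2})\prod_{j=1}^{n-2}\bigl([z_j]-[w]\bigr).
\end{equation}
Define
\begin{equation}\label{Z}
Z_N=\chi_N(\vec z)\,\chi_{N+1}(\zeta_L,\vec z)\,\chi_{N+1}(\vec z,\zeta_R)\,
\chi_{N+2}(\zeta_L,\vec z,\zeta_R),\qquad \Psi_N=Z_NP_N .
\end{equation}
The polynomial $Z_N$ has degree $N$ in $x$ and in $y$, and degree $2N-1$ in
each $t_i$. It is invariant under the $s_i$ and under the mirror symmetry. So
$\Psi_N$ is a mirror symmetric rational solution of \eqref{qkz} with sum $Z_N$.
Apply \eqref{recchi}, with $w=z_1/q$, to the two characters containing
$\zeta_L=qz_1$. Lemma \ref{recP} then becomes
\begin{equation}\label{rec}
\Psi_N\big|_{x=u_1^+}=(y-u_1^-)\prod_{j=2}^N(t_j-u_1^-)^2\;
p\,\Psi_{N-1}(z_1;z_2,\dots,z_N;\zeta_R).
\end{equation}

\begin{theorem}
Let $N\ge1$.
\begin{enumerate}
\item[(a)] The components of $\Psi_N$ are polynomials of degree at most $N$ in
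each of $x$ and $y$. Their coefficients are Laurent polynomials in $\vec z$, in
which all exponents lie between $-(2N-1)$ and $2N-1$.
\item[(b)] As Laurent polynomials in $\zeta_L,\vec z,\zeta_R$, the components
have no common factor.
\end{enumerate}
Consequently every Laurent polynomial solution of \eqref{qkz} is a Laurent
polynomial multiple of $\Psi_N$. The ground state with coprime components, which
is unique up to a monomial factor, is $\Psi_N$. It has degree width $4N-2$ in
each $z_i$, and
\[
\sum_\pi\psi_\pi=\chi_N(\vec z)\,\chi_{N+1}(\zeta_L,\vec z)\,
\chi_{N+1}(\vec z,\zeta_R)\,\chi_{N+2}(\zeta_L,\vec z,\zeta_R).
\]
\end{theorem}

The consequences follow from (a), (b), Lemma \ref{unique} and the degree of
$Z_N$. We prove (a) in Sections \ref{small} and \ref{interp}, and (b) in
Section \ref{coprime}.

\subsection{The cases $N=1$ and $N=2$}\label{small}

We have $u_i^++u_i^-=-t_i$ and $u_i^+u_i^-=t_i^2-3$. The first characters are
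$\chi_1=\chi_2=1$, $\chi_3=\sum_i[z_i]$ and $\chi_4=3+\sum_{i<j}[z_i][z_j]$.

The vector $(y-u_1^-)\ket c+(x-u_1^+)\ket o$ has sum $x+t_1+y=Z_1$ and
satisfies \eqref{comp}. So it is $\Psi_1$, and (a) and (b) hold for $N=1$.

For $N=2$ we have $Z_2=ABC$, with $A=x+t_1+t_2$, $B=y+t_1+t_2$ and
$C=xy+(x+y)(t_1+t_2)+t_1t_2+3$. Consider the vector with components
\begin{align*}
\psi_{oo}&=(x-u_1^+)(x-u_2^+)(t_1-u_2^+)B, &
\psi_{oc}&=(x-u_1^+)(y-u_2^-)AB,\\
\psi_{cc}&=(y-u_1^-)(y-u_2^-)(t_2-u_1^-)A, &
\psi_{co}&=Z_2-\psi_{oo}-\psi_{oc}-\psi_{cc}.
\end{align*}
It is mirror symmetric and obeys the bounds in (a). Expanding, we find
\begin{align*}
\psi_{oo}+\psi_{oc}&=(x-u_1^+)BC,\\
Z_2-\psi_{oc}&=AB\Bigl(x(t_1-u_2^+)+y(t_2-u_1^-)
+(1-q^2)\,a_1\frac{z_1+z_2}{z_1z_2}\Bigr).
\end{align*}
The first identity gives \eqref{comp} for $i=2$, since $\psi_{oc}/a_2$ and
$\psi_{cc}/a_2$ depend on $z_2$ only through $t_2$. The case $i=0$ is its
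mirror image. The second identity gives \eqref{comp} for $i=1$, since by
\eqref{diff} both $(t_1-u_2^+)/a_1$ and $(t_2-u_1^-)/a_1$ are symmetric in
$z_1,z_2$. So this vector is $\Psi_2$.

\subsection{Reconstruction of $\Psi_N$ by interpolation}\label{interp}

Let $N\ge3$, so that $2N-2\ge N+1$, and assume (a) in size $N-1$. For $u\in U$,
Lemma \ref{regular} allows us to define the restrictions to the vertical and
horizontal lines,
\[
V_u(y)=\Psi_N\big|_{x=u},\qquad H_u(x)=\Psi_N\big|_{y=u}.
\]

\paragraph{Step 1: the lines.}
Write $u=[qw]$ with $w=z_i^{\pm1}$, and put $\bar u=[q/w]$. We pass from the
point $(w,z_1,\dots,\hat z_i,\dots,z_N)$ to $\vec z$, where the hat denotes
omission. If $w=z_i$, we move $w$ to the right until it is in place $i$. If
$w=1/z_i$, we move it to the right end, invert it, and move it back to place
$i$. Let $S$ be the product of the matrices $R_k$ met on the way. It does not
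involve $R_0$, so it is independent of $x$, and \eqref{qkz} and \eqref{rec}
give
\begin{equation}\label{V}
V_u(y)=(y-\bar u)\prod_{j\ne i}(t_j-\bar u)^2\;S\,p\,
\Psi_{N-1}(w;z_1,\dots,\hat z_i,\dots,z_N;\zeta_R).
\end{equation}
The denominators in $S$ are among $w-qz_j$, $z_j-q/w$ ($j\ne i$) and
$y-\bar u$, each occurring at most once. The prefactor cancels them all,
because
\[
t_j-\bar u=\Bigl(z_j-\frac qw\Bigr)\Bigl(1-\frac w{qz_j}\Bigr).
\]
Moreover $S$ has a finite limit as $y\to\infty$, and as $z_k\to0$ or $\infty$
for $k\ne i$. By induction, $V_u$ is therefore a polynomial of degree at most
$N$ in $y$. For $k\ne i$ it is a Laurent polynomial in $z_k$, with exponents at
most $2+(2N-3)=2N-1$ in absolute value.

If $w=z_i$, then $S$ does not involve $y$, so $V_{u_i^+}(u_i^-)=0$. By mirror
symmetry, each $H_u$ is a polynomial of degree at most $N$ in $x$, and
$H_{u_i^-}(u_i^+)=0$.

\paragraph{Step 2: the crossings.}
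At a point where $\Psi_N$ is regular, its two restrictions agree. At
$(u_i^+,u_i^-)$ both vanish. So Lemma \ref{regular} gives, for $u,u'\in U$,
\begin{equation}\label{cross}
V_u(u')=H_{u'}(u)\qquad\text{unless $(u,u')=(u_i^-,u_i^+)$ for some $i$.}
\end{equation}
Let $\Phi(x,y)$ be the polynomial of degree at most $N$ in $x$ such that
$\Phi(u,y)=V_u(y)$ at the $N+1$ nodes $u=u_1^-,u_1^+,u_2^+,\dots,u_N^+$. By
Step 1 it also has degree at most $N$ in $y$.

If $u'\ne u_1^+$, then $\Phi(x,u')$ and $H_{u'}(x)$ agree at these $N+1$ nodes
by \eqref{cross}, so they are equal. Now let $u=u_i^-$ with $i\geq2$. By
\eqref{cross} again, $\Phi(u,y)$ and $V_u(y)$ agree at the $2N-2\ge N+1$ points
of $U\setminus\{u_1^+,u_i^+\}$, so they too are equal. Hence
\begin{equation}\label{all}
\Phi-\Psi_N\ \text{ vanishes on all the $2N$ lines } x=u,\ u\in U .
\end{equation}

\paragraph{Step 3: the qKZ equations.}
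For $0\le i\le N$ we have
\[
a_i\,s_i\Phi-a_iR_i\Phi=a_i\,s_i(\Phi-\Psi_N)-a_iR_i(\Phi-\Psi_N).
\]
Both $a_i$ and $a_iR_i$ are polynomials of degree at most $1$ in $x$, so the
left side is a polynomial of degree at most $N+1$ in $x$. The right side
vanishes at the $2N>N+1$ points $x\in U$, by \eqref{all} and because $s_i$
permutes $U$. Thus $\Phi$ solves \eqref{qkz}. Likewise $\bra v\Phi\rangle-Z_N$
has degree at most $N$ in $x$ and vanishes on $U$, so it is zero. By Lemma
\ref{unique}, $\Psi_N=\Phi$. This proves the bounds in $x$ and $y$.

\paragraph{Step 4: the spectral parameters.}
Fix $k$, and choose a set $U'$ of $N+1$ nodes in $U\setminus\{u_k^+,u_k^-\}$.
Lagrange's formula reads
\[
\Psi_N=\sum_{u\in U'}V_u(y)\prod_{u'\in U'\setminus\{u\}}\frac{x-u'}{u-u'} .
\]
The products do not involve $z_k$. By Step 1, $\Psi_N$ is then a Laurent
polynomial in $z_k$, with exponents at most $2N-1$ in absolute value and with
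coefficients rational in the other $z$'s. Since this holds for every $k$, the
reduced denominators of the components are monomials. This proves (a).

\subsection{Absence of common factors}\label{coprime}

Let $N\ge2$ and assume (b) in size $N-1$. By Lemma \ref{unique} the component
$\psi_{c\dots c}$ is nonzero, and so is its mirror image $\psi_{o\dots o}$. By
\eqref{rec}, $\psi_{o\dots o}$ vanishes at $x=u_1^+$. By \eqref{comp}, a
permutation of the $z$'s multiplies it by a factor independent of $x$, so it
vanishes at every $x=u_i^+$. The degree bound (a) now forces
\begin{equation}\label{ooo}
\psi_{o\dots o}=\phi\,\prod_{i=1}^N(x-u_i^+),
\end{equation}
where $\phi$ is a nonzero Laurent polynomial independent of $\zeta_L$.

Suppose that an irreducible Laurent polynomial $D$ divides all the components.
Then $D$ divides their sum $Z_N$. By \eqref{recchi}, $Z_N$ does not vanish
identically when two of its $N+2$ arguments $\xi,\eta$ are related by
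$\xi^{\pm1}=q\eta^{\pm1}$, for any choice of the signs. In view of
\eqref{diff}, $D$ therefore divides none of $x-u_i^+$, $y-u_1^-$ and
$t_j-u_1^-$ ($j\ge2$).

By \eqref{ooo}, $D$ divides $\phi$, so we may take $D$ independent of
$\zeta_L$. It is then unchanged by the substitution $\zeta_L=qz_1$, and
\eqref{rec} shows that it divides all the components of
$\Psi_{N-1}(z_1;z_2,\dots,z_N;\zeta_R)$. This contradicts the induction
hypothesis, and the theorem is proved.\qed

\section{Conclusions}

The sum rule and the degree of the ground state both follow from the boundary
recursion, once it is used at the two ends of the strip together. For $N\ge3$,
Step 4 and \eqref{V} also give a recursive formula for every component.

The argument relies on the covector $\bra v$, which makes the normalizations on
the different lines agree, so it is confined to the combinatorial point. It
does not address the solution for generic $q$ and $s=q^{-3/2}$, which
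\cite{Can} checks up to $N=6$ and expects to exist for all $N$.

\appendix
\section{Recursion relation for the characters}\label{app}

Formula \eqref{recchi} is stated in \cite{ZJ}. We prove it with the three-term
relation familiar from Stroganov's work \cite{Str}.

The left side of \eqref{recchi} is a Laurent polynomial in $w$, invariant under
$w\to1/w$, and hence a polynomial in $[w]$. No $h_j$ is divisible by $3$, so
the rows $r(z)=(z^{h_j}-z^{-h_j})_j$ satisfy $r(w)+r(qw)+r(w/q)=0$. The left
side therefore vanishes at $[w]=[z_j]$ for $1\le j\le n-2$.

To find its leading term as $w\to\infty$, expand both determinants along their
last two rows. The last two columns dominate. We have $h_{n-1}+h_n=3n-3$, and
$d=h_n-h_{n-1}$ equals $1$ for even $n$ and $2$ for odd $n$. The leading term
is thus
\[
\frac{w^{3n-3}\,(q^{-d}-q^{d})}{w^{2n-1}\,(q^{-1}-q)}\;\chi_{n-2}
=(-1)^n\,w^{n-2}\,\chi_{n-2}(z_1,\dots,z_{n-2}).
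\]
So the two sides of \eqref{recchi} are polynomials of degree $n-2$ in $[w]$
with the same zeros and the same leading coefficient.

\end{document}
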